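\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\p{\partial}
\def\ov{\overline}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{HyperCR Einstein--Weyl structures on the three--torus are hydrodynamic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
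\maketitle

\begin{abstract}
Every smooth Lorentzian hyperCR structure on the three--torus is a hydrodynamic reduction with at most countably many Riemann invariants, and its twistor function is given by a product formula. The structure is flat if and only if its null foliations have no holonomy. For finitely many Riemann invariants we obtain a global and explicit twistor correspondence. Any number of invariants, finite or infinite, can occur.
\end{abstract}

\section{The Equation}

The quasi-linear system
\be\label{PDE}
u_t+w_y+uw_x-wu_x=0,\qquad u_y+w_x=0
\ee
expresses the Frobenius integrability, for all $\la$, of the one--form
\be\label{eform}
e(\la)=\d x-u\,\d y+w\,\d t+\la(\d y-u\,\d t)+\la^2\d t .
\ee
Dunajski \cite{D04} showed that it gives all Lorentzian hyperCR Einstein--Weyl spaces locally. His main theorem identifies its solutions with complex surfaces which fibre over $\CP^1$ and contain real sections with normal bundle ${\cal O}(2)$. That correspondence is local and real--analytic, and it does not say how to find the sections. Whether it can be made explicit is left open in \cite{D04}.

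Later work includes the following.
\begin{itemize}
\item HyperCR spaces are the same as three--dimensional Veronese webs \cite{DK14}, whose local twistor theory is due to Zakharevich \cite{Z00}. The paper \cite{DK14} also explains how to recover a solution from a known family of sections.
\item The Cauchy problem with decaying data has been treated by inverse scattering \cite{GSW15,Wu}. A global twistor theory for non--compact Einstein--Weyl spaces of de Sitter type was given in \cite{LM09}.
\item The hydrodynamic reductions of (\ref{PDE}) are known \cite{Pa03,MS04}. The linearly degenerate ones have the integrating factor $\prod_j(\la-R_j)^{-1}$ and are solved by quadratures \cite{F91}. They yield multi--phase solutions \cite{MP18}. In these papers the reduction is an ansatz.
\end{itemize}
Compact hyperCR spaces of positive definite signature were classified by Gauduchon and Tod \cite{GT98}, by methods which do not carry over to the Lorentzian case.

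We shall find the twistor lines of every $C^\infty$ Lorentzian structure on the three--torus, with no assumption of smallness or analyticity. It turns out that periodicity forces the hydrodynamic ansatz.

By a {\em hyperCR structure} on a three--manifold $W$ we mean a family
\[
e(\la)=e_0+\la e_1+\la^2e_2,\qquad e(\la)\wedge\d e(\la)=0,
\]
where $(e_0,e_1,e_2)$ is a smooth real coframe, given up to a common positive factor. Thus the spectral parameter is globally defined. For $\mu\in\RP^1$ the kernel of $e(\mu)$ defines a foliation $\FF_\mu$ by totally geodesic null surfaces, where $e(\infty)=e_2$. The structure is {\em flat} if the factor can be chosen so that the $e_i$ are closed. A solution of (\ref{PDE}) which is periodic under a lattice in $\R^3$ defines a hyperCR structure on a torus by (\ref{eform}).

\begin{theo}\label{thA}
For any smooth hyperCR structure on a three--torus $W$ there is an at most countable family of fibrations $s_j:W\to\R/\Z$, and of non--constant smooth functions $R_j=R_j(s_j)$ with values in $\RP^1$, with the following properties.
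\begin{itemize}
\item Each fibre of $s_j$ is a leaf of $\FF_{R_j}$. The images $I_j$ of the $R_j$, called the {\em gaps}, are pairwise disjoint. The foliation $\FF_\mu$ has trivial holonomy for every $\mu$ outside the gaps, and non--trivial holonomy for almost every $\mu$ in a gap.
\item Suppose that no gap equals $\RP^1$. Then some point lies outside all gaps. Place such a point at $\la=\infty$, and write $I_j=[a_j,b_j]$. There is a smooth function $g>0$ such that
\be\label{product}
\d\psi=g\,e(\la)\prod_j\left(\frac{\la-a_j}{\la-R_j}\sqrt{\frac{1+R_j^2}{1+a_j^2}}\right)
\ee
is a smooth closed form for every non--real $\la$.
\item Suppose that a gap equals $\RP^1$. Then, up to scale,
\be\label{winding}
e(\la)=(1+\la^2)\,\d s+\big(\la\cos\chi(s)-\sin\chi(s)\big)(\alpha_1+\la\alpha_2),
\ee
where $\chi:\R/\Z\to\R/2\pi\Z$, $R=\tan\chi$, and $(\d s,\alpha_1,\alpha_2)$ is a closed coframe.
\end{itemize}
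In particular, the structure is flat if and only if all the $\FF_\mu$ have trivial holonomy. It is flat whenever no $\FF_\mu$ has a compact leaf.
\end{theo}

For the form (\ref{eform}) the relation $\d R_j\wedge e(R_j)=0$ reads
\[
(R_j)_y=(R_j-u)(R_j)_x,\qquad (R_j)_t=(R_j^2-uR_j+w)(R_j)_x ,
\]
so the $R_j$ are Riemann invariants. The function $\psi$ is the twistor function. The twistor line of a point $\x$ of the universal cover is $\la\mapsto\psi(\x,\la)$.

To state the correspondence, fix a base point in $W$ and an isomorphism $H_1(W,\Z)\cong\Z^3$. Call two structures equivalent if they are related by a diffeomorphism which fixes the base point and acts trivially on homology.

\begin{theo}\label{thB}
Let $0\le N<\infty$. The equivalence classes of smooth hyperCR structures on the three--torus with exactly $N$ gaps, none containing $\infty$, are in one-to-one correspondence with the following data:
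\begin{itemize}
\item smooth non--constant functions $R_1,\dots,R_N:\R/\Z\to\R$ with $\max R_j<\min R_{j+1}$;
\item primitive vectors $n_1,\dots,n_N\in\Z^3$;
\item numbers $m_1,\dots,m_N>0$ and, if $N\le2$, vectors $q_0,\dots,q_{2-N}\in\R^3$, all given up to one common positive factor.
\end{itemize}
The only conditions are that the $n_j$ and $q_k$ together span $\R^3$, and that
\be\label{moments}
\sum_{j=1}^N m_jn_j\int_0^1R_j(s)^k\,\d s=0,\qquad 0\le k\le N-4 .
\ee
The structure is recovered from the data by the quadratures {\em(\ref{Wdef})} and {\em(\ref{Omega})}, with $c_j=m_j$.
\end{theo}

Any closed coframe and any $\chi$ in (\ref{winding}) give a hyperCR structure. Therefore Theorem \ref{thB} and (\ref{winding}) list all structures with finitely many gaps, up to a M\"obius transformation of $\la$.

\begin{theo}\label{thC}
For each $N\in\{0,1,2,\dots,\infty\}$ there is a smooth hyperCR structure on the three--torus with exactly $N$ gaps. Every structure with $3\le N<\infty$ gaps is a $C^\infty$ limit of structures with infinitely many gaps.
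\end{theo}

Theorem \ref{thA} covers infinitely many gaps, but we do not extend the bijection of Theorem \ref{thB} to that case. The results resemble the theorems of Borg \cite{Bo46} and Hochstadt \cite{Ho65} on Hill's equation, which explains the word `gap'.

In Section \ref{secgeo} we shall obtain the Riemann invariants from the compact leaves. In Section \ref{sectw} we study the twistor function as $\la$ approaches the real axis, and prove Theorem \ref{thA} in Subsection \ref{proofA}. Theorems \ref{thB} and \ref{thC} are proved in Section \ref{sechyd}.

\section{The Geometry}\label{secgeo}

From now on $W$ is a three--torus, $\HH$ is the upper half--plane, and $e'=\p e/\p\la$. Statements near $\la=\infty$ are read after a real M\"obius transformation. We use the elementary theory of codimension--one foliations freely \cite{HH}.

Let $Y$ be the vector field with $e(\la)(Y)=1$ for all $\la$, and put $\theta(\la)=-\iota_Y\d e(\la)$. This is a polynomial in $\la$ with real coefficients, and
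\be\label{theta}
\d e=\theta\wedge e,\qquad \d e'=\theta\wedge e'+\theta'\wedge e .
\ee
The form $\theta(\mu)$ is closed on the leaves of $\FF_\mu$, and its periods are the logarithms of the linear holonomy. Define real vector fields $X(\la)$ by
\[
e(\zeta)(X(\la))=(\zeta-\la)(\zeta-\ov\la)\qquad\mbox{for all }\zeta .
\]
For $\la\in\HH$ the field $X(\la)$ spans the real kernel of $e(\la)$. For real $\mu$ the field $X(\mu)$ spans $\ker e(\mu)\cap\ker e'(\mu)$.

\begin{lemma}\label{lemf}
Fix $\x_0\in W$. For each $\la\in\HH$ there is a unique smooth function $f(\cdot,\la)$ such that $f(\x_0,\la)=1$ and $f\,e(\la)$ is closed. It vanishes nowhere and is holomorphic in $\la$.
\end{lemma}
{\bf Proof.} By (\ref{theta}) the flow of $X(\la)$ preserves the complex line spanned by $e(\la)$, so it is transversely holomorphic. Brunella and Ghys \cite{Br96,Gh96} classified such flows on closed three--manifolds. The members of their list which live on a three--torus are the linear flows, with a linear transverse structure, and the circle fibrations over elliptic curves. In both cases the flow and its transverse structure are defined by a closed, nowhere vanishing complex one--form. This gives a nowhere vanishing $f$. Any other integrating factor is $f$ times a function which is locally holomorphic in a primitive of $fe$. That function is constant by the maximum principle.

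The operator $A_\la f=(\d(fe(\la)),f(\x_0))$ is polynomial in $\la$. It is injective, and so is the symbol of its first component. Hence on each Sobolev space $H^k$, $k\ge2$, the operator $A_{\la_0}$ has a bounded left inverse $L$. For $\la$ near $\la_0$ we have $f=(LA_\la)^{-1}L(0,1)$, which is holomorphic.
\koniec

\subsection{Rotation vectors}

Following Tischler \cite{Ti70}, approximate the real and imaginary parts of $f(\cdot,i)e(i)$ by closed forms with rational periods. They define a circle fibration of $W$ over a two--torus, with fibres almost tangent to $X(i)$. All the forms $e(\mu)$, $\mu\in\RP^1$, are positive on these fibres.

In the universal cover $\R^2\times\R$ each leaf of each $\FF_\mu$ is therefore a graph over $\R^2$. We label a leaf by its intersection $\xi\in\R$ with one fixed fibre. The group $\pi_1(W)=\Z^3$ acts on the labels by commuting increasing diffeomorphisms $h_\gamma(\xi,\mu)$. They are smooth in both variables, and the class of the circle fibre acts by $\xi\mapsto\xi+1$. Their translation numbers define a continuous map
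\[
\rho:\RP^1\longrightarrow \mathrm{Hom}(\Z^3,\R)=H^1(W,\R).
\]
We shall need three standard facts.
\begin{itemize}
\item A continuous function on the universal cover with periods $\rho(\mu)$ is bounded on each leaf of $\FF_\mu$, because $|h_\gamma(\xi,\mu)-\xi-\rho(\mu)\gamma|\le1$.
\item $\FF_\mu$ has a compact leaf if and only if $\rho(\mu)$ is rational. The compact leaves are tori, and their lifts are the common fixed points of $\ker\rho(\mu)\cong\Z^2$.
\item If $\rho(\mu)$ is not rational, then by Denjoy's theorem the action is topologically conjugate to an action by translations. Hence $\FF_\mu$ has trivial holonomy. Its lifted leaves are the level sets of a continuous function with periods $\rho(\mu)$, which increases strictly along positive transversals.
\end{itemize}

\begin{lemma}\label{dichotomy}
If $\rho$ is constant, then it is rational. If $\rho$ is not constant, then $W$ has two fibrations over the circle, with independent cohomology classes, whose fibres are tori transverse to $X(\la)$ for all $\la\in\HH\cup\RP^1$.
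\end{lemma}
{\bf Proof.} Let $\rho(\mu)$ be irrational and $\tilde\mu\neq\mu$. Take a vector field on $W$ which is tangent to $\FF_{\tilde\mu}$ and positively transverse to $\FF_\mu$. By compactness the function in the third fact grows at least linearly along its orbits. The first fact gives $\rho(\tilde\mu)\ne\rho(\mu)$. This proves the first claim.

If $\rho$ is not constant, there are $\gamma$ and $\mu_1\ne\mu_2$ such that the numbers $\rho(\mu_i)\gamma$ are irrational of bounded type. By Herman's theorem \cite{He79}, a smooth circle diffeomorphism with such a rotation number is smoothly conjugate to a rotation. The same conjugacy linearises everything which commutes with it. Thus there are smooth functions $g_i>0$ such that $g_ie(\mu_i)$ is closed. The sum of these two forms is positive on the compact family of directions $X(\la)$. Two nearby closed forms with independent rational classes give the fibrations.
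\koniec

\subsection{Compact leaves}

We shall show that one compact leaf generates a fibration of $W$ by compact leaves. Let $(\xi(\tau),\mu(\tau))$ be a path of leaves in the universal cover, and let $v$ be the value of $e(\mu)$ on the velocity of the moving leaf. Differentiating the condition that $e(\mu(\tau))$ vanishes on the leaf, and using (\ref{theta}), we find that on the leaf
\be\label{variation}
\d v-v\,\theta(\mu)=-\dot\mu\,e'(\mu).
\ee
On the fixed fibre $v$ is a positive multiple of $\dot\xi$.

\begin{lemma}\label{lemv}
Let $v$ solve {\em(\ref{variation})} on a compact leaf $T$ of $\FF_\mu$, for some constant $\dot\mu$. If $v$ has a zero, then $\dot\mu=0$ and $v\equiv0$.
\end{lemma}
{\bf Proof.} We first show that $\oint\theta(\mu)=0$ on every closed orbit of $X(\mu)$. By (\ref{theta}) the linearised return map has the double eigenvalue $\exp(\oint\theta(\mu))$. If this differed from $1$, the orbit would be a hyperbolic sink or source. It would then persist as such for $X(\la)$, with $\la\in\HH$ close to $\mu$. This is impossible, because $X(\la)$ preserves the transverse area form $i|f|^2e(\la)\wedge e(\ov\la)$.

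If $\dot\mu=0$ the lemma follows from uniqueness for linear ODEs. Let $\dot\mu\ne0$. Since $e'(\mu)$ has no zeros on $T$, zero is a regular value of $v$. The zero set consists of closed orbits of $X(\mu)$. These are essential curves, so if there are any they cut $T$ into annuli. On the closure of one such annulus $\theta(\mu)=\d k$, by the first paragraph. The function $v\exp(-k)$ vanishes on the boundary, so it has an interior critical point. But its differential is $-\dot\mu\exp(-k)\,e'(\mu)\neq0$.
\koniec

\begin{prop}\label{fibration}
Let $\rho(\mu_0)$ be rational, and let $n$ be its primitive positive multiple in $H^1(W,\Z)$. There are a fibration $s:W\to\R/\Z$ of class $n$ and a smooth map $R:\R/\Z\to\RP^1$ such that the fibre $T_s$ is a leaf of $\FF_{R(s)}$. If $\rho(\mu)=\rho(\mu_0)$, then the compact leaves of $\FF_\mu$ are exactly the fibres with $R(s)=\mu$. The image of $R$ is $\rho^{-1}(\rho(\mu_0))$.
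\end{prop}
{\bf Proof.} Let $h_1,h_2$ give the action of two generators of $\Gamma=\ker n$, and let
\[
C=\{(\xi,\mu)\in\R\times\RP^1:\ h_1(\xi,\mu)=h_2(\xi,\mu)=\xi\}.
\]
This is a non--empty closed set. It parametrises the lifts of the compact leaves in question.

We claim that near any of its points $(\xi_0,\mu)$ the set $C$ is a smooth graph $\mu=R(\xi)$. Suppose that $\p_\mu h_1=\p_\mu h_2=0$ at this point. Then the variation $(\dot\xi,\dot\mu)=(0,1)$ gives a $\Gamma$--invariant solution of (\ref{variation}) with a zero, contrary to Lemma \ref{lemv}. So we may assume that $\p_\mu h_1\ne0$. The set $\{h_1=\xi\}$ is then locally a graph $\mu=R(\xi)$.

The diffeomorphism $(\xi,\mu)\mapsto(h_2(\xi,\mu),\mu)$ preserves orientation, this graph and its two sides. It induces an increasing map $k(\xi)=h_2(\xi,R(\xi))$ with $k(\xi_0)=\xi_0$ and $R\circ k=R$. Suppose that $k$ moves a point $\xi_1$ close to $\xi_0$. Let $\xi_*$ be the first fixed point met in going from $\xi_1$ to $\xi_0$, and let $J$ be the closed interval between $\xi_1$ and $\xi_*$. After inverting $h_2$ if necessary, the iterates of $k$ contract $J$ to $\xi_*$. Hence $R$ has a constant value $\mu_*$ on $J$, and $h_1(\cdot,\mu_*)$ is the identity there.

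Now differentiate $h_1\circ h_2=h_2\circ h_1$ with respect to $\mu$. It follows that $h_2(\cdot,\mu_*)$ preserves the vector field $(\p_\mu h_1)\p_\xi$ on $J$. This field has no zeros and $h_2$ fixes $\xi_*$, so $h_2$ is the identity on $J$. This contradiction proves the claim.

The projection $C\to\R$ is thus a proper local diffeomorphism. A component of $C$ is the graph of a smooth map $R:\R\to\RP^1$. It gives a family of tori $T_\xi$ in the cover $\widehat W=\R^3/\Gamma$, which are graphs of bounded slope over $\R^2/\Gamma$. By Lemma \ref{lemv} their velocity $v$ is positive everywhere. They are therefore the fibres of a fibration $\xi:\widehat W\to\R$.

Let $T'\subset\widehat W$ be the torus given by an arbitrary point $(\xi',\mu')$ of $C$. At a critical point of $\xi|_{T'}$ the covectors $e(\mu')$ and $e(R(\xi))$ are proportional. So $\mu'=R(\xi)$ and $T'=T_\xi$. Hence $C$ is a single graph. The fibration is then invariant under the deck group, and descends to $W$.
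\koniec

We call the image of $R$ a {\em gap} if $R$ is not constant. The gaps are level sets of $\rho$ at rational values, so they are disjoint and at most countable in number.

\begin{lemma}\label{holonomy}
\begin{itemize}
\item[(a)] If $\mu$ lies in no gap, then $\FF_\mu$ has trivial holonomy.
\item[(b)] If $\d R/\d s\ne0$ at $s$, then the leaf $T_s$ has non--trivial linear holonomy.
\item[(c)] If $\mu$ lies in the image of $R$ and $\mu\ne R(s)$, then the foliation cut out by $\FF_\mu$ on $T_s$ has trivial holonomy.
\end{itemize}
\end{lemma}
{\bf Proof.} (a) Either $\rho(\mu)$ is irrational, or $R$ is constant and $\FF_\mu$ is a fibration.

(b) By (\ref{variation}) the form $\theta-\d\log v=\dot\mu\,e'/v$ has no zeros on $T_s$. So $\theta$ is not exact there.

(c) Consider a closed leaf of the induced foliation. Its class is primitive in $\Gamma$, so we may take it to act by $h_1$. The curve lies in a leaf of $\FF_\mu$, which is not compact by Proposition \ref{fibration}. Thus $h_1$ fixes a point $\xi$ in a component $J$ of the complement of the common fixed set of $h_1$ and $h_2$. The interval $J$ is bounded.

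If $h_2$ fixed a point of $J$, then the iterates of that point under $h_1$ or $h_1^{-1}$ would stay between it and $\xi$. They would converge to a common fixed point in $J$. So $h_2$ has no fixed point in $J$.

Kopell's lemma \cite{Ko70} concerns two commuting $C^2$ diffeomorphisms of a half--open interval. If one has no interior fixed point and the other has one, then the latter is the identity. Hence $h_1$ is the identity on $J$.
\koniec

\section{The twistor function}\label{sectw}

We shall determine $f$ from the boundary values of its argument. Write $\la=\mu+i\delta$. Let $A$ be holomorphic on $\HH$, and locally bounded by a power of $1/\delta$ near $\R$. Then $\Im A(\mu+i\delta)$ converges, as $\delta\to0$, to a distribution $b(A)$ on $\R$. We use the following standard properties.
\begin{itemize}
\item $b(PA)=P\,b(A)$ for every real polynomial $P$.
\item If $b(A)$ vanishes on an open interval, then $A$ continues across it by reflection.
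\item If $\Im A\ge0$, then $b(A)$ is a positive measure with $\int(1+\mu^2)^{-1}b(A)\le\pi\,\Im A(i)$. Its atom at $\mu$ is the limit of $-i\pi\delta A(\mu+i\delta)$.
\end{itemize}

The next proposition is the main analytic step. The positivity argument in it is of the kind used for effective conductivities \cite{GP83}. A related degeneration of complex tori is studied in \cite{BG15}.

\begin{prop}\label{torus}
Let $\ve(\la)$ and $\theta(\la)$ be polynomials in $\la$ whose coefficients are smooth real one--forms on a two--torus $\Sigma$, with $\d\ve=\theta\wedge\ve$. Assume that the two--form $\ve(\la)\wedge\ve(\ov\la)/(\la-\ov\la)$, extended continuously to real $\la$, has no zeros. Let $\GG_\mu$ be the foliation $\ker\ve(\mu)$, and assume that at least one $\GG_\mu$ has trivial holonomy.

Let $F(\cdot,\la)$ be a holomorphic family of smooth, nowhere vanishing functions such that $F\ve(\la)$ is closed for $\la\in\HH$. Then $F$ has a logarithm. Let $z$ be this logarithm minus its mean value over $\Sigma$.
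\begin{itemize}
\item[(a)] $\sup_\Sigma|z|\le C\delta^{-2}$ for bounded $\la$, uniformly in compact smooth families of such data.
\item[(b)] For each smooth real two--form $\phi$, the distribution $b(\int_\Sigma z\phi)$ is a measure without atoms.
\item[(c)] This measure vanishes on every Borel set of values $\mu$ for which $\GG_\mu$ has trivial holonomy.
\end{itemize}
\end{prop}
{\bf Proof.} A foliation of $\Sigma$ with trivial holonomy has no Reeb annulus. Its defining form is therefore homotopic to a constant form through forms without zeros. This applies to $\Re(F\ve(\la))$ and to one $\ve(\mu)$, and so the conclusion also holds for $\Re\ve(\la)$. The forms $\Re(F\ve)$ and $\Re\ve$ differ by a scaling and a rotation through $\arg F$. Hence $F$ has a logarithm. Since $F\ve$ is closed,
\be\label{zeq}
\d z=p\,\ve-\theta
\ee
for some function $p$. Orient $\Sigma$ so that $i\ve\wedge\ov\ve>0$ for $\la\in\HH$. Below, $\|\cdot\|$ is the $L^2$ norm of a fixed flat metric, and $\la$ is bounded in all estimates.

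\medskip\noindent{\em Step 1: the estimate.} Suppose that a smooth form $p\ve+\eta$ is exact. Its wedge product with its conjugate integrates to zero. Also $i\ve\wedge\ov\ve$ is bounded below by a positive multiple of $\delta$ times the area form. Therefore
\be\label{energy}
\delta\|p\|^2\le C\Big|\int p\,\ve\wedge\ov\eta\Big|+C\|\eta\|^2,\qquad\mbox{and so}\qquad \|p\|\le C\|\eta\|/\delta .
\ee
For (\ref{zeq}) this gives $\|p\|\le C/\delta$. Now differentiate (\ref{zeq}) along a constant vector field $\p$, and apply (\ref{energy}) with $\eta=p\,\p\ve-\p\theta$. We obtain $\|z\|_{H^2}\le C/\delta^2$, which proves (a).

\medskip\noindent{\em Step 2: the boundary value is a measure.} Fix a non--zero constant real one--form $\beta$. For each one--form $\eta$ there is a unique closed form $S\eta$, with class in $\C[\beta]$, such that $S\eta-\eta$ is a multiple of $\ve(\la)$. This is the Dolbeault lemma on the elliptic curve defined by $\ve(\la)$. The operator $S$ is obtained by inverting an isomorphism which is polynomial in $\la$, so it is holomorphic in $\la$.

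For real forms $\eta,\tilde\eta$ put
\[
Q(\eta,\tilde\eta)=\int(S\eta-\eta)\wedge\tilde\eta .
\]
The integrals of $S\eta\wedge\ov{S\eta}$ and $S\eta\wedge S\tilde\eta$ vanish, since the classes involved are proportional. Expanding them gives
\[
\Im Q(\eta,\eta)=\frac i2\int(S\eta-\eta)\wedge\ov{(S\eta-\eta)}\ \ge0,\qquad
Q(\eta,\tilde\eta)-Q(\tilde\eta,\eta)=-\int\eta\wedge\tilde\eta .
\]
At $\la=i$ the operator $S$ is bounded on $L^2$. By polarisation $b(Q(\eta,\tilde\eta))$ is a measure, whose variation on a compact set $K$ is at most $C_K\|\eta\|\|\tilde\eta\|$.

Write $\theta=\sum\la^k\theta_k$. Equation (\ref{zeq}) says that $\d z=-\sum\la^kS\theta_k$. Hence, for real $\eta$,
\be\label{nu}
\nu_\eta:=b\Big(\int\d z\wedge\eta\Big)\quad\mbox{is a measure, and}\quad|\nu_\eta|(K)\le C_K\|\eta\| .
\ee
As $z$ has mean zero, we may assume that $\phi=-\d\eta$. Then $b(\int z\phi)=\nu_\eta$.

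\medskip\noindent{\em Step 3: there are no atoms.} Fix $\mu$. By the formula for atoms it is enough to show that $\|\delta p\|\to0$ as $\delta\to0$. Let $a$ be a weak limit of the bounded family $\delta p$ along some sequence. By (\ref{zeq}) the form $a\,\ve(\mu)$ is closed. Multiply the first inequality of (\ref{energy}) by $\delta$, with $\eta=-\theta$. It shows that $\|\delta p\|\to0$ along the sequence, provided that
\be\label{exponent}
\int a\,\theta(\mu)\wedge\ve(\mu)=0 .
\ee
To prove (\ref{exponent}) we may take $a$ to be real. Define a vector field $V$ by $\iota_V\mathrm{vol}=\ve(\mu)$. Then $\theta(\mu)\wedge\ve(\mu)=(\mathrm{div}\,V)\,\mathrm{vol}$, and the flow $\Phi_\tau$ of $V$ preserves $a\,\mathrm{vol}$. If $D_\tau$ is the Jacobian of the flow, then $(a\circ\Phi_\tau)D_\tau=a$ almost everywhere. The function $a\log|a|$ is integrable because $a\in L^2$, and a change of variables gives
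\[
\int a\log|a|\,\mathrm{vol}=\int a\,(\log|a|-\log D_\tau)\,\mathrm{vol}.
\]
The derivative of this identity at $\tau=0$ is (\ref{exponent}). This proves (b).

\medskip\noindent{\em Step 4: where the measure lives.} Let $\eta_l$ run over a real orthonormal Fourier basis of one--forms, and let $|l|$ be the size of the frequency. Put $\sigma=\sum(1+|l|)^{-3}|\nu_{\eta_l}|$. By (\ref{nu}) and Step 3 this measure is locally finite and has no atoms. The density of $\nu_{\eta_l}$ with respect to $\sigma$ is bounded by $(1+|l|)^3$. These densities are therefore the Fourier coefficients of currents $J_\mu$ on $\Sigma$, and $\nu_\eta=J_\mu(\eta)\,\sigma$ for all smooth $\eta$.

If $\eta$ is closed, then $\nu_\eta=0$. For a real function $k$ the integral $\int\d z\wedge k\ve(\la)=-\int k\,\theta\wedge\ve$ is a real polynomial, so $b$ annihilates it. Apply these remarks to countable dense sets of $\eta$ and $k$. It follows that for $\sigma$--almost every $\mu$ the current $J_\mu$ vanishes on closed forms and on multiples of $\ve(\mu)$. In other words $J_\mu=\d Z$, where $Z$ is a distribution which is constant along $\GG_\mu$.

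Suppose that $\GG_\mu$ has no closed leaf. Then it has a closed global transversal, and the return map is a smooth diffeomorphism with irrational rotation number. On this transversal $\d Z$ is an invariant distribution of total mass zero. By the theorem of Avila and Kocsard \cite{AK11}, every invariant distribution of such a diffeomorphism is a multiple of its invariant probability measure. Hence $J_\mu=0$.

Suppose instead that $\GG_\mu$ has a closed leaf and trivial holonomy. Then it is a circle fibration. For distinct nearby values of $\mu$ two such fibrations are transverse, so their fibres have different homology classes. There are thus only countably many such $\mu$, and they form a $\sigma$--null set. This proves (c).
\koniec

\subsection{Continuation across a gap}

Let $I$ be a gap with fibration $s$, and let $I^\circ$ be its interior in $\RP^1$. On the cyclic cover $\widehat W$ write $R=\tan\chi(s)$, and put
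\[
\ell=\la\cos\chi-\sin\chi,\qquad F=f\ell .
\]

\begin{lemma}\label{continuation}
For $\x,\x_0\in\widehat W$ the ratio $F(\x,\la)/F(\x_0,\la)$ continues holomorphically across $I^\circ$. The continuation is continuous in $(\x,\la)$, and is positive for $\la\in I^\circ$.
\end{lemma}
{\bf Proof.} A real M\"obius transformation multiplies the ratio by a positive function of $\x$, so we may work near a finite point of $I^\circ$. On the fibre $T_s$ we have $e(\la)=\ell\,\ve(\la)$, where $\ve=\omega_1+\la\omega_2$ and $(\omega_1,\omega_2)$ is a coframe of $T_s$. A polynomial $\theta$ for $\ve$ is constructed as for (\ref{theta}).

By Lemma \ref{holonomy}(c), Proposition \ref{torus} applies on each $T_s$, and $b(\int z\phi)$ vanishes on $I^\circ\setminus\{R(s)\}$. It has no atom at $R(s)$. So $A(\la)=\int z\phi$ continues across $I^\circ$ by reflection.

Consider a disc with diameter $[\mu_1,\mu_2]\subset I^\circ$. On its boundary $|(\la-\mu_1)(\la-\mu_2)|=(\mu_2-\mu_1)|\Im\la|$. Proposition \ref{torus}(a) and the maximum principle give
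\[
|(\la-\mu_1)^2(\la-\mu_2)^2A(\la)|\le C\|\phi\|_{L^1}
\]
in the disc, locally uniformly in $s$. Let $\phi$ tend to a point mass. By Vitali's theorem $z(\x,\la)$ continues across $I^\circ$, is real there, and is continuous in $(\x,\la)$.

We have $F=c(s,\la)\exp z$ for $\la\in\HH$, and it remains to deal with $c$. Let $\Pi(s,\la)\in\C^2$ be the periods of $\exp(z)\,\ve(\la)$ on $T_s$. They also continue across $I^\circ$. For $\mu\in I^\circ$ they are the periods of a continuous closed real form without zeros, so $\Pi(s,\mu)\in\R^2\setminus\{0\}$.

The product $c(s,\la)\Pi(s,\la)$ consists of periods of the closed form $fe(\la)$, so it does not depend on $s$. Therefore $c(s,\la)/c(s_0,\la)$ continues across $I^\circ$ with real non--zero values. These values are positive by continuity in $s$.
\koniec

\subsection{Proof of Theorem \ref{thA}}\label{proofA}

The first item follows from Proposition \ref{fibration}, Lemma \ref{holonomy} and Sard's theorem. By Lemma \ref{dichotomy}, a gap equals $\RP^1$ exactly when $\rho$ is constant.

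Suppose first that $\rho$ is constant. By Lemma \ref{continuation} and Liouville's theorem $F(\x,\la)/F(\x_0,\la)=g(\x)$, where $g$ is smooth and positive. Thus $g\,e(\la)/\ell$ is closed. The function $g/\ell$ is a multiple of $f$, so it descends to $W$. The deck group changes $\ell$ at most by a sign, and $g>0$. Hence both $g$ and $\ell$ descend.

Since $e(R)$ is a positive multiple of $\d s$, we can write
\[
g\,e(\la)=\kappa(1+\la^2)\,\d s+\ell\,(\alpha_1+\la\alpha_2),\qquad\kappa>0 .
\]
The form $g\,e/\ell$ is closed if and only if
\[
(1+\la^2)\,\d\kappa\wedge\d s+\ell\,(\d\alpha_1+\la\,\d\alpha_2)=0 .
\]
Evaluation at the zero of $\ell$ gives $\kappa=\kappa(s)$, and then $\d\alpha_1=\d\alpha_2=0$. A reparametrisation of $s$ and a constant rescaling give (\ref{winding}).

Now suppose that $\rho$ is not constant. It takes irrational values, so some point lies outside all gaps. With $\infty$ outside the gaps, define
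\[
B(\x,\la)=\sum_j\int_{a_j}^{R_j(\x)}\Big(\frac1{\mu-\la}-\frac{\mu}{1+\mu^2}\Big)\d\mu .
\]
The gaps are disjoint and the kernel is integrable on $\R$. The series therefore converges uniformly in $\x$, and locally uniformly in $\la\in\HH$. We have $0\le\Im B\le\pi$ and $\Re B(\x,i)=0$. The boundary value $b(B)$ is $\pi$ times the indicator function of $\bigcup_j[a_j,R_j(\x)]$. The product in (\ref{product}) equals $\exp(-B)$.

Let $\Sigma$ be a fibre of either fibration in Lemma \ref{dichotomy}. Apply Proposition \ref{torus} with $\ve=e|_\Sigma$ and $F=f|_\Sigma$. For a real two--form $\phi$ on $\Sigma$ with zero integral put
\[
A(\la)=\int_\Sigma(\log f+B)\,\phi .
\]
Then $b(A)$ is a measure without atoms. It vanishes outside the gaps, by Lemma \ref{holonomy}(a) and Proposition \ref{torus}(c). It vanishes on the countable set of their endpoints.

On $I_j^\circ$ we use Lemma \ref{continuation}. Up to a function of $\la$ alone, $\log f+\log(\la-R_j)$ has real boundary values there. Moreover $\log(\la-R_j)$ and $B$ have the same imaginary boundary values on $I_j^\circ$. So $b(A)$ vanishes on $I_j^\circ$ too, and hence on all of $\R$.

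The same reasoning in the coordinate $-1/\la$ shows that $b(A)$ is a measure without atoms near $\infty$. Thus it vanishes on $\RP^1$, and by reflection $A$ is a real constant.

Since $\phi$ was arbitrary, the ratio of the values of $f\exp B$ at two points of $\Sigma$ is positive and independent of $\la$. The two fibrations have independent classes, so each fibre of one meets each fibre of the other. The conclusion therefore holds for any two points of $W$. Thus $f\exp B=c(\la)g(\x)$ with $g>0$. Setting $\la=i$ shows that $g$ is a constant multiple of $|f(\cdot,i)|$, so it is smooth. This proves (\ref{product}) for $\la\in\HH$. The lower half--plane follows by conjugation.

If there are no gaps, then $g\,e(\la)$ is closed for all $\la$ and the structure is flat. A flat structure has trivial holonomy. A gap produces compact leaves with non--trivial holonomy. The last assertions of the theorem follow.
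\koniec

\section{The hydrodynamic reductions}\label{sechyd}

We now reverse the construction. Locally the formulae below are the known quadratures for linearly degenerate reductions \cite{F91,Pa03,MP18}. The point is to decide when they close up to a smooth torus.

It is convenient to allow slightly more general data than in Theorem \ref{thB}. The functions $R_j$ still have disjoint ranges, but may be constant and need not be ordered. We replace $m_j$ by a smooth periodic function $c_j(s)$ without zeros, and (\ref{moments}) by
\be\label{moments2}
\sum_j n_j\int_0^1c_jR_j^k\,\d s=0,\qquad0\le k\le N-4 .
\ee
If $R_j$ and $c_j$ are both constant, we allow any $n_j\in\R^3$. The spanning condition is kept. When $n_j$ is integral, a reparametrisation of $s_j$ makes $c_j$ a positive constant, possibly changing the sign of $n_j$.

For $N\ge3$ let
\be\label{Wdef}
\WW=\Big\{(s_1,\dots,s_N)\in\R^N:\ \sum_j\int_0^{s_j}c_jR_j^k\,\d s=0\ \mbox{ for }0\le k\le N-4\Big\}.
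\ee
For $N\le2$ let $\WW=\R^3$, with coordinates $s_j$ and $r_0,\dots,r_{2-N}$. The base point is the origin. By (\ref{moments2}), an element $\gamma\in\Z^3$ acts on $\WW$ by $s_j\mapsto s_j+n_j\cdot\gamma$ and $r_k\mapsto r_k+q_k\cdot\gamma$. Define invariant forms
\be\label{Omega}
\Omega(\la)=\sum_{j=1}^N\frac{c_j(s_j)\,\d s_j}{\la-R_j(s_j)}+\sum_{k=0}^{2-N}\la^k\d r_k,\qquad
e(\la)=\Omega(\la)\prod_{j=1}^N\big(\la-R_j(s_j)\big).
\ee

\begin{lemma}\label{construction}
The quotient $\WW/\Z^3$ is a three--torus, and $e(\la)$ is a hyperCR structure on it. If $N\ge3$, then $(s_1,s_2,s_3):\WW\to\R^3$ is a diffeomorphism and $n_1,n_2,n_3$ are independent.
\end{lemma}
{\bf Proof.} For $N\le2$ the spanning condition says that $\Z^3$ acts as a lattice. By partial fractions the coefficients of $e(\la)$ span the same space as the $\d s_j$ and $\d r_k$, so they form a coframe.

Let $N\ge3$. The ranges of the $R_j$ are compact and disjoint. The Vandermonde determinant of $R_4,\dots,R_N$ is thus bounded away from zero. So $\WW$ is a closed submanifold, which is locally a graph of uniformly bounded slope over $(s_1,s_2,s_3)$. Its projection to $\R^3$ is therefore a covering.

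If two points $s,\tilde s$ have the same projection, then
\[
\sum_{j\ge4}\int_{s_j}^{\tilde s_j}c_jP(R_j)\,\d s=0
\]
for all polynomials $P$ of degree at most $N-4$. Such a polynomial can be given any prescribed signs on $N-3$ disjoint closed intervals. Hence $s=\tilde s$, and the projection is a diffeomorphism.

The same choice of signs in (\ref{moments2}) shows that a vector orthogonal to $n_1,n_2,n_3$ is orthogonal to all the $n_j$, and so is zero. Thus $\Z^3$ acts as a lattice.

On $\WW$ we have $\Omega=O(\la^{2-N})$ as $\la\to\infty$, so $e(\la)$ has degree at most two. Its values at $R_1,R_2,R_3$ are non--zero multiples of $\d s_1,\d s_2,\d s_3$, so its coefficients form a coframe. For every $N$ the form $\Omega$ is closed, which gives $e\wedge\d e=0$.
\koniec

These structures come from triply periodic solutions of (\ref{PDE}). The expansion
\[
\la^{N-2}\Omega=\d t+\la^{-1}\d y+\la^{-2}\d x+\dots
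\]
defines a closed coframe on the torus, and hence global coordinates $(x,y,t)$ on $\WW$. In these coordinates $e(\la)$ has the form (\ref{eform}), with
\[
u=\sum_jR_j,\qquad w=\sum_{j<k}R_jR_k .
\]

\subsection{Proof of Theorem \ref{thB}}

Given the data, apply Lemma \ref{construction} with $c_j=m_j$. The fibres of $s_j$ are compact leaves of $\FF_{R_j}$, so by Proposition \ref{fibration} the range of $R_j$ is a gap. For real $\mu$ outside these ranges $\FF_\mu$ is defined by the closed form $\Omega(\mu)$. By Lemma \ref{holonomy}(b) there are no other gaps.

Conversely, take a structure with $N$ gaps, none containing $\infty$, and number the gaps in increasing order. By Theorem \ref{thA} there is a function $g>0$ such that
\[
\Omega=\frac{g\,e(\la)}{\prod_j(\la-R_j)}=\sum_j\frac{\beta_j}{\la-R_j}+\sum_{k=0}^{2-N}\la^k\alpha_k
\]
is closed. It is unique up to a positive constant by Lemma \ref{lemf}. The residue $\beta_j$ is a nowhere vanishing multiple of $e(R_j)$, so $\d R_j\wedge\beta_j=0$. The partial fraction expansion of $\d\Omega=0$ now shows that all $\beta_j$ and $\alpha_k$ are closed.

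There is a unique parametrisation of the base of the $j$th fibration for which $\beta_j=m_j\d s_j$, with a constant $m_j>0$, and $s_j$ vanishes at the base point. Put $n_j=[\d s_j]$ and $q_k=[\alpha_k]$. The class $n_j$ is primitive because the fibres are connected. Three of the forms $\d s_j,\alpha_k$ make up a closed coframe, so these classes span $\R^3$. Since $\Omega=O(\la^{2-N})$, we have
\[
\sum_jm_jR_j^k\,\d s_j=0,\qquad0\le k\le N-4 .
\]
The periods of these identities are the conditions (\ref{moments}).

The same identities show that the primitives of $\d s_j$ and $\alpha_k$ which vanish at the base point map the universal cover of $W$ into $\WW$. This map is an equivariant local diffeomorphism. It induces a covering $W\to\WW/\Z^3$ which is an isomorphism on $\pi_1$, and hence a diffeomorphism. It carries $g\,e(\la)$ to (\ref{Omega}).

The data were extracted canonically, apart from the constant in $g$, so equivalent structures have the same data. Applied to (\ref{Omega}), the procedure returns the data we started from.
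\koniec

\subsection{Examples}

We finish by proving Theorem \ref{thC}. For $N\le3$ the conditions (\ref{moments}) are empty. For $N\ge4$ let $A$ be any smooth non--constant function of period one with $|A|<1/2$, and take
\[
R_j(s)=j+A(s),\qquad n_j=(1,j,j^2),\qquad c_j=(-1)^j\binom{N-1}{j-1},\qquad j=1,\dots,N .
\]
The left hand side of (\ref{moments2}) is then, up to sign, the $(N-1)$th finite difference of a polynomial in $j$ of degree at most $N-2$. So it vanishes, and we obtain a structure with exactly $N$ gaps.

Next we show that a structure with $3\le N<\infty$ gaps can be approximated in $C^\infty$ by structures with $N+1$ gaps. Write it in the form (\ref{Omega}), and choose a real $\mu$ outside the gaps. Then
\[
\frac{\Omega(\la)}{\la-\mu}=\sum_{j=1}^N\frac{\tilde c_j\,\d s_j}{\la-R_j}+\frac{\Omega(\mu)}{\la-\mu},\qquad\tilde c_j=\frac{c_j}{R_j-\mu}.
\]
This presents the same structure by data with $N+1$ terms. In the last term $R_{N+1}=\mu$, $c_{N+1}=1$, and $n_{N+1}=[\Omega(\mu)]\in\R^3$.

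Any small error in the conditions (\ref{moments2}) for these data can be removed by adding $P_j(R_j)$ to $\tilde c_j$ for $j=1,2,3$, where the $P_j$ are small polynomials of degree at most $N-3$. Indeed, the linear map
\[
(P_1,P_2,P_3)\longmapsto\Big(\sum_{j=1}^3n_j\int_0^1P_j(R_j)R_j^k\,\d s\Big)_{0\le k\le N-3}
\]
is invertible. This is because $n_1,n_2,n_3$ form a basis, and the matrices $\big(\int_0^1 R_j^{k+l}\d s\big)_{k,l}$ are positive definite for non--constant $R_j$.

We make two perturbations, and correct the error after each of them.
\begin{itemize}
\item Replace $n_{N+1}$ by a nearby real multiple of a primitive integral vector. Rescale $s_{N+1}$ so that its class is this primitive vector.
\item Replace $R_{N+1}$ by $\mu+\epsilon\sin(2\pi s_{N+1})$, with $\epsilon\neq0$ small.
\end{itemize}
In the coordinates $(s_1,s_2,s_3)$ the lattice does not change. By the implicit function theorem the coframe (\ref{Omega}) depends continuously on the data in the $C^\infty$ topology. We thus obtain structures with $N+1$ gaps arbitrarily close to the given one.

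By Lemma \ref{holonomy}(b) each gap provides a compact leaf, dual to $\pm n_j$, with non--trivial linear holonomy. This leaf corresponds to a hyperbolic fixed point of some $h_\gamma$. The fixed point persists and stays isolated for all nearby hyperCR structures. It is then fixed by all of $\ker n_j$, by commutativity. So every structure in some closed $C^\infty$ neighbourhood still has a gap of class $\pm n_j$.

Now add gaps one at a time. Choose the successive perturbations to be summable in a complete metric for the $C^\infty$ topology, and so small that the sequence stays in all the neighbourhoods chosen earlier. The limit is a smooth hyperCR structure, as close as we like to the initial one. It has gaps in infinitely many different classes.
\koniec

\end{document}
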